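\documentclass[12pt, a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}

\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}{Lemma}[section]

\newcommand{\cy}[1]{\left\langle#1\right\rangle}
\newcommand{\cd}{\mathrm{cd}}
\newcommand{\Irr}{\mathrm{Irr}}

\begin{document}

\title{A short determination of the character degree sets of normally
monomial $p$-groups of maximal class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract.}
Yang and Lv determined the character degree sets of the normally monomial
$5$-groups of maximal class. We give a short proof of their theorem that works
for every prime $p$. Counting the conjugates of one element shows that all
degrees are at most $p^{\frac{p+1}{2}}$, with no hypothesis on the order of the
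group. One construction then realizes every set of powers of $p$ that obeys
this bound and contains $1$ and $p$.

\section{Introduction}

For a finite group $G$, let $\cd(G)$ be the set of degrees of its irreducible
characters, and let $b(G)$ be the largest of them. By a theorem of Isaacs
\cite{Isaacs2}, every finite set of powers of a prime $p$ that includes $1$ is
the degree set of a $p$-group. The groups of maximal class, those of order
$p^n\ge p^3$ and class $n-1$, are more constrained. Their nonabelian quotient
of order $p^3$ supplies the degree $p$, and Mann \cite{Mann} proved that the
next degree, if there is one, is at most $p^{\frac{p+1}{2}}$. Examples of
Slattery \cite{Slattery2} attain this value for all $p\ge5$.

One calls $G$ \emph{normally monomial} when each $\chi\in\Irr(G)$ has the form
$\lambda^G$, with $\lambda$ a linear character of some normal subgroup.
Slattery \cite{Slattery1} restricted the degree sets of the normally monomial
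$5$-groups of maximal class, leaving infinitely many candidates. Yang and Lv
\cite[Theorem A]{YL} proved that exactly four sets occur. We give a simpler
proof of their theorem, and it applies to all primes at once.

\begin{theoremA}
Let $p$ be a prime. A set $S$ of integers equals $\cd(G)$ for some normally
monomial $p$-group $G$ of maximal class if and only if
\[
\{1,p\}\subseteq S\subseteq\{p^i \mid i\in\mathbb{Z},\ 0\le i\le \tfrac{p+1}{2}\}.
\]
In particular, the sets that occur for $p=5$ are exactly $\{1,5\}$,
$\{1,5,5^2\}$, $\{1,5,5^3\}$ and $\{1,5,5^2,5^3\}$.
\end{theoremA}

Necessity amounts to the following bound, which was obtained in
\cite[Theorem B]{YL} under the extra hypothesis $|G|\ge p^{4p-10}$.

\begin{theoremB}
Every normally monomial $p$-group $G$ of maximal class satisfies
$b(G)\le p^{\frac{p+1}{2}}$.
\end{theoremB}

We compare the two proofs, using the notation of Section 2.\footnote{Numbering
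and comparisons refer to the arXiv version of \cite{YL}. We have seen only the
abstract of the journal version.}
Yang and Lv prove that $|G_1'|\le p^{p-2}$ when $G_1$ has class $2$, by an
induction that uses a result of Bonner on induced characters
\cite[Proposition 3.1]{YL}. They must then show that $G_1$ has class at most
$2$. This takes the estimate $|\gamma_3(G_1)|\le p^{2p-8}$ and, for $p=5$,
separate arguments for the orders $5^8$ and $5^9$. We keep their idea of
measuring $G_1'$ by the commutators of one element $g\in G_1\setminus G_2$. Our
observation is that the whole coset $gG_1'$ consists of conjugates of $g$. This
comes straight from the definition, by the vanishing argument familiar from
Camina pairs \cite{Camina}. It gives $|G_1'|\le p^{p-2}$ whatever the class of
$G_1$, so none of the steps just listed is needed. The passage from there to the
degree bound is as in Mann's proof of \cite[Theorem 1]{Mann}.

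For existence, \cite{YL} combines an example from \cite{Slattery2} with a
structural criterion and a computation in a presentation of order $5^8$. In
Section 4 we obtain all the examples from one formula. Building groups of
maximal class from pairings on cyclotomic integers is a method of Leedham-Green
and McKay \cite[Section 8.2]{Leedham}, and we find inertia groups in the same
way as \cite[Section 4]{YL}.

\section{Notations}

All groups are finite, and our notation for characters is that of
\cite{Isaacs}. We write $H^p$ for the subgroup generated by the $p$-th powers
in $H$, and $\mathcal{M}$ for the class of normally monomial $p$-groups of
maximal class.

Suppose that $G$ has maximal class and order $p^n\ge p^4$. Put
$G_i=\gamma_i(G)$ for $i\ge2$ and $G_1=C_G(G_2/G_4)$. Then $|G:G_i|=p^i$ for
$1\le i\le n$, and $G_i=1$ for $i\ge n$. Since $G_2=\Phi(G)$, any element
outside $G_2$ generates $G$ together with one further element. Since $G_1/G_2$
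is cyclic, $G_1'=[G_1,G_2]\le G_3$.

We use three textbook facts. The first two go back to Blackburn
\cite{Blackburn} and are in \cite[III.14]{Huppert}. The third is in
\cite[III.10]{Huppert}.
\begin{itemize}
\item[(F1)] For $2\le i\le n$, the only normal subgroup of index $p^i$ in $G$
is $G_i$.
\item[(F2)] If $n\ge p+2$, then $G_1$ is regular and $G_i^{\,p}=G_{i+p-1}$ for
all $i\ge1$.
\item[(F3)] Every regular $p$-group $H$ satisfies $[H,H^p]=(H')^p$.
\end{itemize}

\section{Proofs}

Normal monomiality enters the proof of Theorem B only through the next lemma.

\begin{lemm}\label{coset}
Let $G\in\mathcal{M}$ have order at least $p^4$, and let
$g\in G_1\setminus G_2$. Then every element of $gG_1'$ is conjugate to $g$ in
$G$.
\end{lemm}

\begin{proof}
If $N\unlhd G$ contains an element of $G_1\setminus G_2$, then $G/N$ is cyclic,
so $N$ contains $G_2$ and hence $G_1$.

Let $x\in G_1'$ and $\chi\in\Irr(G)$, and write $\chi=\lambda^G$ with $\lambda$
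a linear character of $N\unlhd G$. If $G_1\le N$, then $x\in N'\le\ker\chi$,
and so $\chi(gx)=\chi(g)$. Otherwise neither $g$ nor $gx$ lies in $N$, as both
belong to $G_1\setminus G_2$, and so $\chi(gx)=0=\chi(g)$. Since the
irreducible characters separate conjugacy classes, $gx$ is conjugate to $g$.
\end{proof}

\begin{prop}\label{centre}
Let $G\in\mathcal{M}$ have order at least $p^{p+2}$. Then $|G_1'|\le p^{p-2}$
and $G_p\le Z(G_1)$.
\end{prop}

\begin{proof}
By (F1), $G_1'=G_m$ for some $m\ge3$. Put $K=[G_1,G_p]$. By (F2) and (F3),
\[
K=[G_1,G_1^{\,p}]=G_m^{\,p}=G_{m+p-1}.
\]
Suppose that $|G_1'|\ge p^{p-1}$, so that $|G_1':K|=p^{p-1}$. Choose
$g\in G_1\setminus G_2$. In $G/K$, the element $gK$ is centralized by
$\cy{g,G_p}/K$, a subgroup of index at most $p^{p-1}$. Thus $gK$ has at most
$p^{p-1}$ conjugates, and Lemma \ref{coset} already provides that many in
$gG_1'/K$. Hence all conjugates of $g$ lie in $gG_1'$, that is, $g$ is central
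modulo $G_1'$. As $G$ is generated by $g$ and one further element, $G/G_1'$ is
abelian. This contradicts $G_1'\le G_3<G'$.

Therefore $|G_m|\le p^{p-2}$, and so $K=G_{m+p-1}=1$.
\end{proof}

\begin{proof}[\bf Proof of Theorem B]
Let $\chi\in\Irr(G)$. Since $\chi(1)^2\le|G|$, we may assume that
$|G|\ge p^{p+2}$. Let $\theta$ be an irreducible constituent of $\chi_{G_1}$.
By Proposition \ref{centre},
\[
\theta(1)^2\le|G_1:Z(G_1)|\le|G_1:G_p|=p^{p-1}.
\]
Hence $\chi(1)\le\theta^G(1)=p\,\theta(1)\le p^{\frac{p+1}{2}}$.
\end{proof}

\begin{proof}[\bf Proof of Theorem A]
A nonabelian group of order $p^3$ lies in $\mathcal{M}$ and has degree set
$\{1,p\}$. Every $G\in\mathcal{M}$ has such a quotient, so the condition on $S$
is necessary by Theorem B. Any admissible set other than $\{1,p\}$ has the form
$\{1,p,p^{k_1+1},\dots,p^{k_r+1}\}$ with $r\ge1$ and
$1\le k_1<\dots<k_r\le\frac{p-1}{2}$. It is realized in Proposition
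\ref{example} below.
\end{proof}

\section{Examples of normally monomial $p$-groups of maximal class}

Fix an odd prime $p$ and integers $1\le k_1<\dots<k_r\le\frac{p-1}{2}$, where
$r\ge1$. Let $\zeta$ be a primitive $p$-th root of unity, and put
\[
\pi=\zeta-1,\qquad R=\mathbb{Z}[\zeta]/(\pi^{p+r}),\qquad
R_i=\pi^{i-1}R\quad(i\ge1).
\]
Recall that $(p)=(\pi^{p-1})$ in $\mathbb{Z}[\zeta]$ and that $(\pi)$ has index
$p$. Thus $|R_i:R_{i+1}|=p$ for $1\le i\le p+r$, the elements
$1,\pi,\dots,\pi^{p-2}$ give an $\mathbb{F}_p$-basis of $R/R_p$, and
$pR_{p+1}=0$. We first define the pairing that will produce the commutators in
our group.

\begin{lemm}\label{pairing}
There is a biadditive map $\beta\colon R\times R\to R_{p+1}$ with the following
properties.

{\rm(1)} $\beta(R_p,R)=\beta(R,R_p)=0$, and
$\beta(\zeta x,\zeta y)=\zeta\beta(x,y)$ for all $x,y\in R$.

{\rm(2)} If $1\le j\le r$, $x\in R_a\setminus R_{a+1}$ and
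$y\in R_b\setminus R_{b+1}$, then
\[
\beta(x,y)-\beta(y,x)\in
\begin{cases}
R_{p+j+1}&\text{if } a+b>2k_j+1,\\
R_{p+j}\setminus R_{p+j+1}&\text{if } a+b=2k_j+1.
\end{cases}
\]
\end{lemm}

\begin{proof}
Define a linear map $L\colon\mathbb{F}_p[[t,u]]\to R_{p+1}$ term by term, by
setting
\[
L(t^cu^{2k_i-1})=\pi^{p+c+i-1}\qquad(c\ge0,\ 1\le i\le r)
\]
and sending all other monomials to $0$. Only finitely many monomials have
nonzero image, and $L(th)=\pi L(h)$ for every series $h$. For $1\le j\le r$,
\begin{equation}\label{leading}
\text{$L$ maps each monomial of degree $\ge 2k_j-1$, except $u^{2k_j-1}$,
into $R_{p+j+1}$.}
\end{equation}
Indeed, for such a monomial $t^cu^{2k_i-1}$ we need $c+i>j$. This is clear if
$i\ge j$, and if $i<j$ then $c\ge2(k_j-k_i)>j-i$. The case $j=r$ shows that $L$
kills all monomials of degree at least $p-1$.

Put $v=(t-u)/(1+u)$, so that $(1+u)(1+v)=1+t$, and define
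\[
\beta(f(\pi),g(\pi))=L\bigl(f(u)g(v)\bigr)\qquad(f,g\in\mathbb{Z}[X]).
\]
If $f(\pi)\in R_p$, then $X^{p-1}$ divides $f$ modulo $p$, and the right side
vanishes. The same holds for $g$. So $\beta$ is well defined and biadditive,
and it vanishes when either argument lies in $R_p$. Multiplying both arguments
by $\zeta=1+\pi$ multiplies $f(u)g(v)$ by $1+t$, and hence multiplies the value
by $\zeta$. This proves (1).

For (2), write $x=\pi^{a-1}f(\pi)$ and $y=\pi^{b-1}g(\pi)$, where
$p\nmid f(0)g(0)$. Then $\beta(x,y)-\beta(y,x)=L(h)$ with
\[
h=u^{a-1}v^{b-1}f(u)g(v)-u^{b-1}v^{a-1}g(u)f(v).
\]
All terms of $h$ have degree at least $a+b-2$, so \eqref{leading} settles the
first case. In the second case $a$ and $b$ have opposite parity. Setting $t=0$,
so that $v=-u+u^2-\cdots$, we see that $u^{2k_j-1}$ has coefficient
$\pm2f(0)g(0)$ in $h$. By \eqref{leading},
\[
L(h)\equiv\pm2f(0)g(0)\,\pi^{p+j-1}\pmod{R_{p+j+1}},
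\]
and (2) follows because $p$ is odd.
\end{proof}

Let $P$ be the set $R$ with the product
\[
x*y=x+y+\beta(x,y).
\]
By Lemma \ref{pairing}(1), both $(x*y)*z$ and $x*(y*z)$ equal
$x+y+z+\beta(x,y)+\beta(x,z)+\beta(y,z)$. So $P$ is a group, in which the
identity is $0$ and the inverse of $x$ is $-x+\beta(x,x)$. Multiplication by
$\zeta$ is an automorphism $s$ of $P$ of order $p$. Set $G=P\rtimes\cy{s}$, a
group of order $p^{p+r+1}$. For $x,y\in P$ the definitions give
\begin{equation}\label{comm}
[x,y]=\beta(x,y)-\beta(y,x),\qquad [x,s]=\pi x-\beta(x,\pi x).
\end{equation}

\begin{prop}\label{example}
The group $G$ lies in $\mathcal{M}$, and
$\cd(G)=\{1,p,p^{k_1+1},\dots,p^{k_r+1}\}$.
\end{prop}

\begin{proof}
The ideal $R_i$ contains all values of $\beta$ if $i\le p+1$, and it is central
in $P$ if $i\ge p$. Being $s$-invariant, it is a normal subgroup of $G$ in both
cases. For $x\in R_i$ we have $\beta(x,\pi x)\in R_{i+2}$, since this element
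lies in $R_{p+1}$ and is zero when $i\ge p$. By \eqref{comm}, the map
$x\mapsto[x,s]$ therefore takes $R_i\setminus R_{i+1}$ into
$R_{i+1}\setminus R_{i+2}$ for $1\le i<p+r$. Hence $\gamma_{p+r}(G)$ is
nontrivial, and $G$ has maximal class. In particular $1,p\in\cd(G)$.

Let $\chi\in\Irr(G)$. If $R_{p+1}\le\ker\chi$, then $\chi$ is linear or is
induced from a linear character of $P$, because $P/R_{p+1}$ is abelian and
$|G:P|=p$. Otherwise there is a $j$ with $1\le j\le r$ such that $\ker\chi$
contains $R_{p+j+1}$ but not $R_{p+j}$. Every such $j$ arises from some $\chi$,
as $R_{p+j+1}<R_{p+j}$. Write $k=k_j$ and $A=R_{k+1}$, so that
$|G:A|=p^{k+1}$. It remains to show that $\chi$ is induced from a linear
character of $A$.

Let $\lambda$ be an irreducible constituent of $\chi_A$. By \eqref{comm} and
Lemma \ref{pairing}(2), $A/R_{p+j+1}$ is abelian, so $\lambda$ is linear. The
section $R_{p+j}/R_{p+j+1}$ is central of order $p$ and is not in the kernel of
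$\chi$, so $\lambda$ is faithful on it. We claim that for each
$g\in G\setminus A$ there is a $y\in A$ with
\[
[y,g]\in R_{p+j}\setminus R_{p+j+1}.
\]
If $g\in R_a\setminus R_{a+1}$ with $1\le a\le k$, then $y=\pi^{2k-a}$ works by
Lemma \ref{pairing}(2). If $g\in Ps^i$ with $p\nmid i$, take $y=\pi^{p+j-2}$.
This element lies in $R_p\le A\cap Z(P)$, and
$[y,g]=(\zeta^i-1)y\equiv i\pi^{p+j-1}\pmod{R_{p+j+1}}$. This proves the claim.

Now $\lambda(y^g)=\lambda(y)\lambda([y,g])\ne\lambda(y)$. So the inertia group
of $\lambda$ in $G$ is $A$, and the Clifford correspondence gives
$\chi=\lambda^G$.
\end{proof}

\end{document}
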